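\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}

\begin{document}
\title{On the Mean-Field Limit of Quantum Filtering Equations with Two-Body Coupling Operators}
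\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the many-particle limit of Belavkin's diffusive filtering equation when the coupling operators act on pairs of particles. The particles have finitely many levels. The one- and two-body generators, the detection efficiencies and the time horizon are arbitrary. The relative entropy of the record per particle converges to the maximum of an explicit one-particle functional over the solutions of a self-consistency equation. Under a generic nondegeneracy condition, the conditional states become independent copies of the terminal state of a one-particle filter. The drift of this filter is the nonlinear Lindblad generator, and its detector is determined by the maximizer. The limit is not of McKean--Vlasov type: the detector depends on the whole observation interval, and a phase transition can occur at a finite time. This answers a question of Kolokoltsov in the case of diffusively observed finite-level particles.
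\end{abstract}

\section{Introduction}

\subsection{Aims and scope}

Belavkin's equation \cite{Bel}, \cite{BG} gives the state of an open quantum system conditioned on a continuous measurement record. Kolokoltsov \cite{K25} studied its well-posedness for mixed states. One of his main motives was the limit of many particles, in which an equation of exponentially large dimension should be replaced by an equation for one particle.

This limit is understood for particles that interact through a mean-field Hamiltonian and are observed one by one. It is a McKean--Vlasov diffusion, derived in \cite{KLLN} and \cite{KMFG}. Further results cover infinite-dimensional wave functions \cite{BGH}, mixed states with inefficient detectors \cite{Guo}, and fluctuations \cite{Kar}. In all these works each coupling operator acts on a single particle.

Two-body loss, parity measurements and randomly fluctuating interactions are described by coupling operators that act on pairs. The averaged dynamics then converges to the nonlinear Lindblad equation of Alicki and Messer \cite{AM}. Open problem (4) of the survey \cite{K26} asks for the stochastic counterpart of such equations, to be obtained by including the interaction in the coupling operators. Here we find this counterpart, for every time horizon.

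It has a different form from the known limits, for the following reason. The record of the pair $(1,k)$ tells us about particle $1$ only to the extent that we know particle $k$. Later observations of $k$ therefore change the value of old records. Each such effect is small, but there are $N$ partners and the total is of order one. The effective detector at time $s$ is thus determined by smoothed estimates, which use the future of the record as well as its past.

When all operators commute and are self-adjoint, the problem reduces to Bayesian estimation of a low-rank matrix, where the limiting entropy is known \cite{LM}, \cite{BM}, \cite{CMX}. Those proofs start from a classical signal with independent components. A quantum system has no such signal, and the measurement itself entangles the particles. Noncommutative models of our type have been studied by the nonrigorous replica method, see e.g.\ \cite{GD}. We know of no earlier rigorous limit theorem for their records or conditional states.

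\subsection{Main objects of analysis}
\label{secobj}

Each particle has state space $\mathbf C^d$, and $T>0$ is fixed. For an operator $X$ put
\[
\cD[X]\gamma=X\gamma X^*-\tfrac12\{X^*X,\gamma\},\qquad X^\times\gamma=X\gamma+\gamma X^*.
\]
A {\it Lindbladian} is a map $-i[H,\cdot]+\sum_r\cD[X_r]$ with $H=H^*$. We write $\cL\succeq\cL'$ if $\cL-\cL'$ is a Lindbladian. Inequalities between symmetric matrices refer to quadratic forms. Inequalities between functions of time are meant pointwise.

Fix a basis $(b_\mu)$ of the $d\times d$ matrices, orthonormal for $\tr(X^*X')/d$. List the $b_\mu$, followed by the $ib_\mu$, as $e_1,\dots,e_{2d^2}$. Every matrix is uniquely of the form $e_v=\sum_a v_ae_a$ with $v$ real. For a real symmetric matrix $q$ of size $2d^2$ we write $q[e_v]=v^\top qv$.

A {\it detector} is a real matrix $h\ge0$ of size $2d^2$. Its coupling operators, or {\it channels}, and its dissipator are
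\[
M_a^h=\sum_c(\sqrt h)_{ac}e_c,\qquad \cD_h=\sum_a\cD[M_a^h].
\]
The map $h\mapsto\cD_h$ is linear. Any family of channels $e_{v_r}$ is equivalent, by a rotation of the outputs, to the detector $\sum_r v_rv_r^\top$. For the unit matrix $I$ we have $\cD_I=2d^2(\Pi-\mathrm{id})$, where $\Pi\gamma=(\tr\gamma)\one/d$. This is an interior point of the cone of Lindbladians in the space of maps that preserve Hermiticity and annihilate the trace.

A {\it model} consists of the following data:
\begin{itemize}
\item a density matrix $\rho_0$;
\item a one-particle Lindbladian $\cL$, which may depend continuously on time, and a detector $h_0$ with $\cL\succeq\cD_{h_0}$;
\item an exchange-invariant two-particle Lindbladian $\cV$ and two-particle operators $L^1,\dots,L^n$ with $\cV\succeq\sum_\alpha\cD[L^\alpha]$.
\end{itemize}
Each $L^\alpha$ is symmetric or antisymmetric under exchange. Channels indexed by ordered pairs reduce to this case by a rotation. Efficiencies are absorbed into $h_0$ and $L^\alpha$. The linear filtering equation for $N$ particles is
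\begin{equation}
\label{eqN}
\begin{split}
d\gamma_s={}&\Big(\sum_j\cL_j+\frac1N\sum_{j<k}\cV_{jk}\Big)\gamma_s\,ds
+\sum_{j,a}(M_a^{h_0})_j^\times\gamma_s\,dY_{j,a}\\
&+\frac1{\sqrt N}\sum_{j<k}\sum_\alpha(L^\alpha_{jk})^\times\gamma_s\,dY^\alpha_{jk},
\qquad \gamma_0=\rho_0^{\otimes N},
\end{split}
\end{equation}
where $Y$ is a standard Brownian motion under $\P$. The physical law of the record is $\Q=Z\P$ with $Z=\tr\gamma_T$, and the conditional state is $\rho^N=\gamma_T/Z$. The relative entropy per particle of the record with respect to pure noise is
\[
\cI_N(T)=N^{-1}\E_\Q\log Z .
\]

We now describe the limit. For a density matrix $\sigma$ the map $\cV^\sigma\gamma=\tr_2\cV(\gamma\otimes\sigma)$ is a Lindbladian. Let $\sigma_s$ solve the {\it nonlinear Lindblad equation}
\begin{equation}
\label{eqNL}
\dot\sigma_s=\cM_s\sigma_s,\qquad \cM_s=\cL+\cV^{\sigma_s},\qquad\sigma_0=\rho_0 .
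\end{equation}
A continuous time-dependent detector $h$ is {\it feasible} if $\cM_s\succeq\cD_{h(s)}$. For such $h$ consider the one-particle equation
\begin{equation}
\label{eqone}
d\gamma_s=\cM_s\gamma_s\,ds+\sum_a(M_a^{h(s)})^\times\gamma_s\,dY_a,\qquad\gamma_0=\rho_0,
\end{equation}
with propagator $\cU_{t,s}$, density $Z=\tr\gamma_T$ and law $\Q=Z\P$. The {\it smoothed signal}
\[
x_s(X)=Z^{-1}\tr(\cU_{T,s}X^\times\gamma_s)
\]
is twice the real part of the weak value of $X$ given the whole record \cite{Wis}, \cite{GJM}. Define the entropy and the {\it overlap} by
\[
\psi(h)=\E_\Q\log Z,\qquad Q(h)_{ac}(s)=\E_\Q\,x_s(e_a)x_s(e_c).
\]

Write $L^\alpha=\sum_{\mu,\nu}l^\alpha_{\mu\nu}b_\mu\otimes b_\nu$ and put
\[
A^\alpha=\frac12\begin{pmatrix}\mathrm{Re}\,l^\alpha&\mathrm{Im}\,l^\alpha\\ \mathrm{Im}\,l^\alpha&-\mathrm{Re}\,l^\alpha\end{pmatrix},
\qquad \cA q=\sum_\alpha A^\alpha q(A^\alpha)^\top .
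\]
A direct computation gives
\begin{equation}
\label{eqA}
\sum_{a,c}A^\alpha_{ac}\,e_a\otimes e_c=L^\alpha,\qquad\sum_{a,c}A^\alpha_{ac}\,e_a\otimes e_c^*=0 .
\end{equation}
Set
\[
\ip hq=\frac12\int_0^T\tr(h(s)q(s))\,ds,\qquad W(q)=\frac12\ip{\cA q}q .
\]
The map $\cA$ is order preserving, and it is symmetric because $(A^\alpha)^\top=\pm A^\alpha$. Hence $W(q)\ge0$ if $q\ge0$ or $q\le0$. In general $W$ is not convex.

Let $\cQ$ be the set of continuous functions $q\ge0$ on $[0,T]$ such that
\begin{equation}
\label{eqQ}
q(s)[X]+q(s)[iX]\le4\tr(\sigma_sX^*X)\quad\text{for all }X .
\end{equation}
We shall see that $h_0+\cA q$ is feasible for $q\in\cQ$. The {\it self-consistency equation} is
\begin{equation}
\label{eqSC}
q=Q(h_0+\cA q),\qquad q\in\cQ .
\end{equation}
Our first main result, Theorem \ref{thent}, states that for every model and every $T$
\begin{equation}
\label{eqmain}
\lim_{N\to\infty}\cI_N(T)=\max\big\{\psi(h_0+\cA q)-W(q):\ q\text{ solves \eqref{eqSC}}\big\}.
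\end{equation}
The second, Theorem \ref{thstate}, concerns generic models. For them the maximizer $q$ is unique, and the marginals of $\rho^N$ converge in law to products of independent copies of $\rho_T$, where
\begin{equation}
\label{eqlim}
\begin{split}
d\rho_s&=(\cL+\cV^{\E\rho_s})\rho_s\,ds+\sum_a\big(M_a^\times\rho_s-\rho_s\tr(M_a^\times\rho_s)\big)\,dB_a,\\
M_a&=M_a^{h_0+\cA q(s)} .
\end{split}
\end{equation}
Here $B$ is a Brownian motion and $\E\rho_s=\sigma_s$, so that \eqref{eqlim} is the normalized form of \eqref{eqone}.

\subsection{Content}

Section \ref{secgen} collects facts about smoothed signals. Section \ref{secconc} supplies the substitute for a classical signal with independent components. We show there that $\log Z$ concentrates, and that unobserved pair interactions can be replaced by their mean field without changing the limiting entropy. The Lipschitz constant for operators used there, and the idea of deducing continuity of entropy from it, are close to \cite{DMTL}.

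Section \ref{secSC} studies equation \eqref{eqSC}. Its main lemma adapts the potential argument for spatially coupled recursions \cite{YJNP}. Section \ref{secent} proves \eqref{eqmain}. It builds on the ideas of overlap concentration \cite{Bar}, adaptive interpolation \cite{BM}, and comparison of weak solutions of Hamilton--Jacobi equations \cite{Mou}, \cite{CX}. Section \ref{secstate} proves the convergence of the states and gives an example with a phase transition.

\section{Linear equation: smoothed signals and entropy}
\label{secgen}

\subsection{Local schemes}

We need a class of equations wider than \eqref{eqN}. A {\it local scheme} consists of a Hamiltonian $\sum_jH_j+N^{-1}\sum_{j<k}H_{jk}$ and finitely many channels $M_r$. Each channel is attached to one particle or to one pair, and acts only there. All operators may depend measurably on time, and the quantities
\[
\|H_j\|,\qquad\|H_{jk}\|,\qquad\sum_{r\text{ at }j}\|M_r\|^2,\qquad N\sum_{r\text{ at }jk}\|M_r\|^2
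\]
have a common bound. Constants $C$ never depend on $N$. Up to Lemma \ref{lemlog} inclusive they depend only on this bound, $d$ and $T$. All detectors used in the paper are bounded in terms of the model, and we restrict our definitions to detectors below a fixed larger bound.

Some channels are observed and the others are hidden. All of them contribute $\cD[M_r]$ to the drift of $\gamma_s=\cU_{s,0}\rho_0^{\otimes N}$, and the observed ones contribute the noise $M_r^\times\gamma_s\,dY_r$. At time $T$ each particle is measured with the same finite positive operator-valued measure (POVM) $(E_o)$, whose effects are invertible. The {\it record} consists of the observed paths and the outcomes $o_j$. Under $\P$ the outcomes are independent of each other and of the paths, with law $p(o)=\tr E_o/d$. Put
\[
\hat E=\bigotimes_j\frac{E_{o_j}}{p(o_j)},\qquad Z=\tr(\hat E\gamma_T),\qquad
x_s(X)=Z^{-1}\tr(\hat E\,\cU_{T,s}X^\times\gamma_s).
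\]
We write $\Q=Z\P$, $\E=\E_\Q$, $\Ent=\E\log Z$ and $\hat\gamma_s=\E_\P\gamma_s$. Section \ref{secobj} corresponds to the trivial POVM. Sections \ref{secgen}--\ref{secent} apply to any POVM, with $\psi$ and $Q$ defined accordingly.

We use three standard operations, see \cite{BG}. Channels attached to the same place can be rotated by a time-dependent orthogonal matrix. A zero channel produces an independent Brownian motion. Hiding part of the record replaces $Z$ and $Zx_s(X)$ by their $\P$-conditional expectations. In particular, for $h\le h'$, observing $h'$ is equivalent to observing $h$ and revealing the channels of $h'-h$.

\begin{lemma}
\label{lembasic}
In a local scheme the following hold.

(i) Hiding part of the record replaces $x_s(X)$ by its $\Q$-conditional expectation.

(ii) $\E x_s(X)^2+\E x_s(iX)^2\le4\tr(\hat\gamma_sX^*X)$.

(iii) If $X$ acts on at most two particles, then $\E|x_s(X)-x_t(X)|^2\le C\|X\|^2|s-t|$.

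(iv) If some hidden channels $M_r$ are revealed, and primes refer to the larger record, then
\[
\frac12\sum_r\int_0^T\E x_s(M_r)^2ds\le\Ent'-\Ent\le\frac12\sum_r\int_0^T\E x'_s(M_r)^2ds .
\]
\end{lemma}

\begin{proof}
Statement (i) is Bayes' formula.

Let $U_{t,s}$ be the propagator of the linear equation for vectors, driven by all channels. Let $\chi_s=U_{s,0}\chi_0$, where $\chi_0$ is a product of purifications of $\rho_0$. For a vector $\chi'$ depending on the Brownian paths put $[\chi']=Z^{-1}\E_\P[(\chi_T,\hat E\chi')\mid\text{record}]$. By Cauchy--Schwarz,
\begin{equation}
\label{eqCS}
\E|[\chi']|^2\le\E_\P\|\chi'\|^2 .
\end{equation}
Since $x_s(X)=2\,\mathrm{Re}\,[U_{T,s}X\chi_s]$ and $U$ preserves the mean square norm, (ii) follows.

Let $U'$ be obtained by deleting all terms that involve one or two given particles. In the derivative of $\E_\P(U_{t,s}\chi,U'_{t,s}\chi)$ the common terms cancel. Only the deleted drift remains, and its norm is at most $C$. Hence
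\begin{equation}
\label{eqloc}
\E_\P\|(U_{t,s}-U'_{t,s})\chi\|^2\le C(t-s)\|\chi\|^2 .
\end{equation}
As $U'$ commutes with operators on these particles, \eqref{eqCS} gives (iii).

For (iv), reveal the channels $\sqrt u\,M_r$, $0\le u\le1$. The resulting density $Z_u$ is obtained from $Z_1$ by the Ornstein--Uhlenbeck semigroup in the new paths, at time $-\frac12\log u$. Its Malliavin derivative along $Y_r$ at time $s$ is $\sqrt u\,Z_ux^u_s(M_r)$. De Bruijn's identity \cite[Section 5.2]{BGL} gives
\[
\frac{d}{du}\Ent_u=\frac1{2u}\E_\P\frac{|\nabla Z_u|^2}{Z_u}=\frac12\sum_r\int_0^T\E x^u_s(M_r)^2ds .
\]
All needed moments are finite, since $Z_u$ is comparable to an exponential martingale with bounded integrand. By (i), the right side is nondecreasing in $u$.
\end{proof}

\subsection{The one-particle equation}

\begin{lemma}
\label{lemone}
(i) If a matrix $q\ge0$ satisfies \eqref{eqQ} with a density matrix $\sigma$, then $\cV^\sigma\succeq\cD_{\cA q}$.

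(ii) For feasible $h$, the function $Q(h)$ belongs to $\cQ$ and is $\frac12$-H\"older, uniformly in $h$. Both $\psi$ and $Q$ depend continuously on $(\cM,h)$ in the uniform norm. For feasible $h\le h'$,
\begin{equation}
\label{eqsand}
Q(h)\le Q(h'),\qquad\ip{h'-h}{Q(h)}\le\psi(h')-\psi(h)\le\ip{h'-h}{Q(h')} .
\end{equation}
\end{lemma}

\begin{proof}
Write $q=\sum_iy^i(y^i)^\top$, with $y^i_a=2\,\mathrm{Re}\,w_i(e_a)$ for complex-linear functionals $w_i$. Condition \eqref{eqQ} reads $\sum_i|w_i(X)|^2\le\tr(\sigma X^*X)$. By \eqref{eqA}, $e_{A^\alpha y^i}=(\mathrm{id}\otimes w_i)L^\alpha$. If $L^\alpha=\sum_\mu b_\mu\otimes X_\mu$, then both $\tr_2\cD[L^\alpha](\gamma\otimes\sigma)$ and $\sum_i\cD[e_{A^\alpha y^i}]\gamma$ have the form
\[
\sum_{\mu,\nu}c_{\mu\nu}\big(b_\mu\gamma b_\nu^*-\tfrac12\{b_\nu^*b_\mu,\gamma\}\big).
\]
The coefficients are $\tr(\sigma X_\nu^*X_\mu)$ and $\sum_iw_i(X_\mu)\overline{w_i(X_\nu)}$ respectively. Their difference is a nonnegative matrix. Summing over $\alpha$ proves (i).

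Continuity in (ii) follows from the $L^p$-continuity of solutions of linear equations in their coefficients and the bounds on the moments of $1/Z$. The rest is Lemma \ref{lembasic} for $N=1$.
\end{proof}

\section{Linear equation: concentration and comparison}
\label{secconc}

\subsection{Lipschitz functions of the record}

The {\it entries of particle} $j$ are $o_j$ and the paths of all channels attached to $j$ or to a pair containing $j$. A function $f$ of the record is {\it $1$-Lipschitz} if changing all entries of any one particle changes $f$ by at most $1$. Let $f^{(j)}$ be its $\P$-average over the entries of $j$. Then $f^{(j)}$ is $1$-Lipschitz and $|f-f^{(j)}|\le1$. We denote by $\dist(\Q,\Q')$ the supremum of $|\E_\Q f-\E_{\Q'}f|$ over $1$-Lipschitz $f$.

Define Hermitian operators $G_s=G_s[f]$, depending on the record up to time $s$, by
\[
\tr(G_s\rho)=\E_\P\big[f\,\tr(\hat E\,\cU_{T,s}\rho)\mid Y_{[0,s]}\big].
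\]
Suppose two schemes have the same observed channels and the same POVM, and their generators differ by $\mathcal K_s$. Variation of constants gives
\begin{equation}
\label{eqDuh}
\E_\Q f-\E_{\Q'}f=\int_0^T\E_\P\tr(G'_s\,\mathcal K_s\gamma_s)\,ds .
\end{equation}

\begin{lemma}
\label{lemLip}
If $f$ is $1$-Lipschitz, then $\|G_s-\Pi_jG_s\|\le C$ for all $j$ and $s$, and $\Var_\Q f\le CN$.
\end{lemma}

\begin{proof}
Step 1. For fixed $N$, let $a(s)$ be the supremum of $\|G_t-\Pi_jG_t\|$ over $t\ge s$, $j$, $f$, past records and schemes with the given bound. It is finite, because $f$ has oscillation at most $N$.

Replacing $f$ by $f^{(j)}$ changes $G_s$ by at most $1$. For $f^{(j)}$ we may hide all channels involving $j$. Compare with the scheme in which the pair terms containing $j$ are deleted. Its operator $G'_s$ acts trivially on particle $j$. The dual of the deleted term $(j,k)$ has norm at most $C/N$ and annihilates $\Pi_kG'_t$. So \eqref{eqDuh}, started at time $s$ from an arbitrary state, gives $\|G_s[f^{(j)}]-G'_s\|\le C\int_s^Ta(t)\,dt$. Thus $a(s)\le2+C\int_s^Ta(t)\,dt$, and Gronwall's lemma proves the first claim.

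Step 2. For the variance we may reveal all channels. The process $\tr(G_s\,\cU_{s,0}\rho)$ is a $\P$-martingale for every $\rho$, and $\cU_{s,0}$ is invertible. If $\cL_N$ denotes the full generator, martingale representation gives
\[
dG=-\Big(\cL_N^*G+\sum_r(M_r^*\Gamma_r+\Gamma_rM_r)\Big)ds+\sum_r\Gamma_r\,dY_r
\]
with Hermitian $\Gamma_r$. Apply Ito's formula to $\tr(G_s^2\gamma_s)$ and use the identity $\cL_N^*(G^2)-\{G,\cL_N^*G\}=\sum_r|[G,M_r]|^2$, where $|X|^2=X^*X$. This yields
\begin{equation}
\label{eqvar}
\begin{split}
\Var_\Q f={}&\big(\tr(G_0^2\gamma_0)-(\tr G_0\gamma_0)^2\big)+\E_\P\tr\big((G_T[f^2]-G_T^2)\gamma_T\big)\\
&+\sum_r\int_0^T\E_\P\tr\big(|\Gamma_r+[G_s,M_r]|^2\gamma_s\big)\,ds .
\end{split}
\end{equation}
All three terms are nonnegative.

Step 3. Let $P_j$ project on the $j$th factor of $\chi_0$. We have $\one-\prod_jP_j\le\sum_j(\one-P_j)$ and $(\one-P_j)(\Pi_jG_0)\chi_0=0$. By Step 1, the first term of \eqref{eqvar} is at most $CN$.

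Let $V=\bigotimes_jV_j$ be the Naimark isometry of the POVM, so that $f$ becomes a multiplication operator and $G_T[f^2]-G_T^2=V^*f(\one-VV^*)fV$. The same argument, with $P_j=V_jV_j^*$ and with $f^{(j)}$ in place of $\Pi_jG_0$, bounds the second term by $N$.

Let $\mathcal E_j(f)$ be the part of the third term that comes from channels involving $j$. It is a nonnegative quadratic form in $f$. By \eqref{eqvar}, $\mathcal E_j(f-f^{(j)})\le\Var_\Q(f-f^{(j)})\le1$. For $f^{(j)}$ the corresponding $\Gamma_r$ vanish, while $\|[G_s,M_r]\|\le C\|M_r\|$ by Step 1. Hence $\mathcal E_j(f^{(j)})\le C$ and $\mathcal E_j(f)\le C$. Summing over $j$ completes the proof.
\end{proof}

\subsection{The logarithm of the density}

\begin{lemma}
\label{lemlog}
Consider the record of a local scheme, where for some one-particle channels we may keep only an increment of the path.

(i) The law of the entries of one particle has a density of $L^2(\P)$-norm at most $C$.

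(ii) For $N\ge2$, $\E|\log Z-\Ent|\le C\sqrt N\log N$.

(iii) For two such records with the same reference measure, and any $K>0$,
\[
|\Ent-\Ent'|\le2K\dist(\Q,\Q')+CNe^{-K}+1 .
\]
\end{lemma}

\begin{proof}
Step 1. For a set $S$ of particles let $Z^S=\E_SZ$, where $\E_S$ is the $\P$-average over their entries. We claim that
\begin{equation}
\label{eqchi}
\E_\P(Z^2/Z^S)\le e^{C|S|}.
\end{equation}
By the joint convexity of $a^2/b$, it suffices to prove this when all channels are observed. Let $\eta$ be $\chi_T$ multiplied by the square roots of the factors of $\hat E$ outside $S$. Then $Z\le d^{|S|}\|\eta\|^2$ and $Z^S=\E_S\|\eta\|^2=\sum_ka_k$, where $a_k$ is the squared norm of the $k$th Wiener chaos of $\eta$ in the paths of $S$. Nelson's hypercontractive inequality \cite{BGL} extends to Hilbert-valued functions by positivity of the Ornstein--Uhlenbeck kernel. Together with Cauchy--Schwarz it gives
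\[
\E_S\|\eta\|^4\le\Big(\sum_k3^ka_k\Big)^2\le Z^S\sum_k9^ka_k .
\]
The $\P$-expectation of the last sum is the mean square norm of the solution of the vector equation in which the noise coefficients of the channels of $S$ are multiplied by $3$. It is at most $\exp(8\int_0^T\sum_r\|M_r\|^2ds)\le e^{C|S|}$, the sum being over these channels. This proves \eqref{eqchi}. Statement (i) follows by taking $|S|=1$ and using convexity again.

Step 2. Put $f=\log Z$ and $f^S=\log Z^S$. Define
\[
g_S=\min_{S'\supset S}(f^{S'}+K|S'\setminus S|),\qquad\tilde f=\max_S(g_S-K|S|),
\]
and $\Xi=\max_S(|f-f^S|-K|S|)$. Since $g_S\le g_{S\cup\{j\}}+K$, restricting the maximum in $\tilde f$ to sets containing $j$ lowers it by at most $2K$. The restricted maximum does not depend on the entries of $j$. So $\tilde f/(2K)$ is $1$-Lipschitz.

From $g_\emptyset\le\tilde f\le\max_S(f^S-K|S|)$ we get
\[
|f-\tilde f|\le\Xi,\qquad\E_\P e^{\tilde f}\le(1+e^{-K})^N .
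\]
By \eqref{eqchi} and $\E e^{f^S-f}=1$, we have $\E e^\Xi\le2(1+e^{C-K})^N$. Hence $\E\Xi\le1+CNe^{-K}$. Lemma \ref{lemLip} with $K=\log N$ now gives (ii). The entropy inequality gives
\[
\Ent\le\E_\Q\tilde f+\E_\Q\Xi\le\Ent'+\log\E_\P e^{\tilde f}+2K\dist(\Q,\Q')+\E_\Q\Xi ,
\]
and (iii) follows by symmetry.
\end{proof}

\subsection{Unobserved pair interactions}
\label{sechidden}

The following assumption will be removed at the end of Section \ref{secent}.

{\it Hypothesis D.} For some $\ep>0$ we have $\cL\succeq\cD_{h_0+\ep I}$.

Let $\lambda\in[0,1]$. A pair $z=(\tau,h)$, with $h$ a continuous detector, is {\it $\lambda$-admissible} if
\[
0\le\tau\le\lambda,\qquad\cL+(1-\lambda)\cV^{\sigma_s}\succeq\cD_{h(s)+\ep I/2}.
\]
It defines the local scheme with generator
\[
\sum_j\big(\cL+(1-\lambda)\cV^{\sigma_s}\big)_j+\frac\lambda N\sum_{j<k}\cV_{jk},
\]
in which we observe the detector $h$ on each particle and the channels $\sqrt{\tau/N}\,L^\alpha$ on each pair. Let $F_N^\lambda(z)$ be its entropy divided by $N$. Then
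\[
F^1_N(1,h_0)=\cI_N(T),\qquad F_N^0(0,h)=\psi(h).
\]

\begin{lemma}
\label{lemswitch}
The two-particle marginal of $\hat\gamma_s$ tends to $\sigma_s\otimes\sigma_s$, uniformly in $s$ and $\lambda$. Moreover, $F_N^\lambda(z)-F_N^{\lambda'}(z)\to0$, uniformly in $\lambda$, $\lambda'$ and in $z$ admissible for both.
\end{lemma}

\begin{proof}
Step 1. The first claim is the usual propagation of chaos \cite{AM}. The marginals are equicontinuous, and each limit point solves the hierarchy
\[
\dot\gamma^{(k)}=\sum_{j\le k}\big(\cL+(1-\lambda)\cV^{\sigma_s}\big)_j\gamma^{(k)}+\lambda\sum_{j\le k}\tr_{k+1}\cV_{j,k+1}\gamma^{(k+1)}.
\]
The coefficients have norm $O(k)$, so iteration on short intervals shows that there is only one solution consisting of states. It is $\sigma_s^{\otimes k}$. Uniformity in $\lambda$ follows by compactness.

Step 2. As $\cV$ annihilates the trace and is exchange invariant, it is a finite sum $\sum_i(\cB^i\otimes\cC^i+\cC^i\otimes\cB^i)$, where the one-particle maps $\cB^i$ annihilate the trace. With $\bar\cC=N^{-1}\sum_k\cC_k$,
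\[
\frac1N\sum_{j<k}\cV_{jk}-\sum_j\cV_j^{\sigma_s}
=\sum_{i,j}\cB^i_j\Big(\bar\cC^i-\tr(\cC^i\sigma_s)-\frac1N\cC^i_j\Big).
\]
Lemma \ref{lemLip} gives $\|(\cB_j^i)^*G'_s\|\le C$. By \eqref{eqDuh} and Lemma \ref{lemlog}(iii), it is enough to prove that, for each one-particle map $\cC$,
\begin{equation}
\label{eqavg}
\int_0^T\E_\P\big\|(\bar\cC-\tr(\cC\sigma_s))\gamma_s\big\|_1ds\to0 .
\end{equation}
Every $\cC$ is the sum of a left multiplication and a map that annihilates the trace. For left multiplication by $X$, the integrand is at most $(\tr\hat\gamma_s|N^{-1}\sum_kX_k-\tr(X\sigma_s)|^2)^{1/2}$. This tends to zero by Step 1.

Step 3. Let $\cC$ annihilate the trace. By linearity we may assume that it preserves Hermiticity and is so small that $\Pi\pm\cC$ are completely positive. The hidden generator of each particle contains
\[
\tfrac\ep2\cD_I=\kappa(\Pi+\cC-\mathrm{id})+\kappa(\Pi-\cC-\mathrm{id}),\qquad\kappa=\ep d^2/2 .
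\]
Replace this term by kicks $\Pi\pm\cC$, applied at independent Poisson times of rate $\kappa$. The resulting positive operator $\gamma^\sharp_s$ averages over the kicks to $\gamma_s$. Given the kicks, its trace has $\P$-mean one.

Let $n_\pm$ count the kicks of each kind on all particles during $[s-\delta,s]$. Mecke's formula for Poisson processes gives
\[
\E_\P[(n_+-n_-)\gamma_s^\sharp\mid Y]=2\kappa N\int_{s-\delta}^s\cU_{s,t}\,\bar\cC\gamma_t\,dt .
\]
The expected trace norm of the left side is at most $\E_\P|n_+-n_-|\le\sqrt{2\kappa N\delta}$. By \eqref{eqloc}, $\E_\P\|[\cC_j,\cU_{s,t}]\gamma_t\|_1\le C\sqrt\delta$ for each $j$. Consequently, for $s\ge\delta$,
\[
\E_\P\|\bar\cC\gamma_s\|_1\le C\sqrt\delta+(2\kappa N\delta)^{-1/2}.
\]
The choice $\delta=N^{-1/2}$ proves \eqref{eqavg}.
\end{proof}

\section{Self-consistency equation: monotonicity of maximizers}
\label{secSC}

Hypothesis D is not used in this section. Let $\cZ$ be the set of pairs $z=(\tau,h)$ with $0\le\tau\le1$ and $\cL+(1-\tau)\cV^{\sigma_s}\succeq\cD_{h(s)}$, ordered componentwise. It contains all $\lambda$-admissible pairs. Let $\cQ_0$ consist of those $q\in\cQ$ that satisfy the H\"older bound of Lemma \ref{lemone}. This set is convex, is compact in the uniform norm, and contains $0$. For $z\in\cZ$ and $q\in\cQ_0$ put
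\[
\Phi_z(q)=Q(h+\tau\cA q),\qquad\Psi_z(q)=\psi(h+\tau\cA q)-\tau W(q).
\]
By Lemma \ref{lemone}, $\Phi_z$ is a continuous map of $\cQ_0$ to itself, monotone in $q$ and $z$. Its iterates starting from $0$ increase to the least fixed point. Let $\Psi^*(z)$ be the maximum of $\Psi_z$ over the compact set of fixed points. The fixed points attaining it are called {\it maximizers}. The right side of \eqref{eqmain} is $\Psi^*(1,h_0)$.

\begin{lemma}
\label{lemiter}
If $\Phi_z(q)\ge q$ or $\Phi_z(q)\le q$, then $\Psi_z(q)\le\Psi^*(z)$. If $q$ and $q'$ are maximizers at $z\le z'$, then
\begin{equation}
\label{eqenv}
(\tau'-\tau)W(q)+\ip{h'-h}q\le\Psi^*(z')-\Psi^*(z)\le(\tau'-\tau)W(q')+\ip{h'-h}{q'} .
\end{equation}
\end{lemma}

\begin{proof}
Let $q_1=\Phi_z(q)$ be comparable with $q$. By \eqref{eqsand},
\begin{equation}
\label{eqstep}
\Psi_z(q_1)-\Psi_z(q)\ge\tau\big(\ip{\cA(q_1-q)}{q_1}-W(q_1)+W(q)\big)=\tau W(q_1-q)\ge0 .
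\end{equation}
The iterates form a monotone sequence converging to a fixed point, which proves the first claim. For the second, note that $\Phi_{z'}(q)\ge q$ and $\Phi_z(q')\le q'$. Thus $\Psi^*(z')\ge\Psi_{z'}(q)$ and $\Psi^*(z)\ge\Psi_z(q')$, and \eqref{eqsand} gives \eqref{eqenv}.
\end{proof}

Call $z$ {\it regular} if all its maximizers have the same value of $\ip Iq$. At a regular point, comparable maximizers coincide. By \eqref{eqenv}, the ranges of $\ip Iq$ are ordered along any line $u\mapsto(\tau,h+uI)$. Therefore such a line contains at most countably many points that are not regular.

\begin{lemma}
\label{lemmon}
If $q$ and $q'$ are maximizers at regular points $z\le z'$, then $q\le q'$. In particular, the maximizer at a regular point is unique.
\end{lemma}

\begin{proof}
Symmetric matrices do not form a lattice, so we cannot take the maximum of $q$ and $q'$. We join them by a boundary value problem instead.

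Step 1. For $a,b\in\cQ_0$ consider
\begin{equation}
\label{eqBVP}
\ddot u=u-\Phi_z(u)\quad\text{on }[-R,R],\qquad u(-R)=a,\quad u(R)=b .
\end{equation}
Its solutions are the fixed points of the map $u\mapsto\tilde u$, where $\tilde u-\ddot{\tilde u}=\Phi_z(u)$ and $\tilde u$ has the given boundary values. By the maximum principle, $\tilde u(y)$ is an average of $a$, $b$ and the values of $\Phi_z(u)$. The map therefore preserves $\cQ_0$-valued functions and is monotone. Its iterates from $0$ increase to the least solution $u_z^{a,b}$, which is monotone in $a$, $b$ and $z$.

Step 2. Suppose that $a\le b$, $\Phi_z(a)\ge a$ and $\Phi_z(b)\le b$. The map preserves nondecreasing functions with values between $a$ and $b$. To see this, apply the maximum principle to $\tilde u(\cdot+t)-\tilde u$. Iteration from the constant $a$ thus gives a nondecreasing solution $u$. If $a=0$, it is the least solution. We claim that if $z$ is regular and $a$ or $b$ is a maximizer, then $u(0)$ tends to this maximizer as $R\to\infty$.

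By \eqref{eqsand} and \eqref{eqBVP},
\[
\frac d{dy}\Psi_z(u)=\tau\ip{\cA\dot u}{\Phi_z(u)-u}=-\tau\frac d{dy}W(\dot u).
\]
So $\tau W(\dot u)+\Psi_z(u)$ is constant. Since $\dot u\ge0$, we have $W(\dot u)\ge0$, and evaluation at the endpoint shows that the constant is at least $\Psi^*(z)$.

By compactness, along a subsequence of any sequence $R\to\infty$ the solutions converge locally in $C^1$ to a nondecreasing solution on the line. Its limits at $\pm\infty$ are fixed points, and its derivative tends to zero there. Both limits are therefore maximizers. They lie between $a$ and $b$, so by regularity both equal the given maximizer. This proves the claim.

Step 3. The solution $u_{z'}^{q,q'}$ dominates $u_z^{q,0}$ and $u_{z'}^{0,q'}$. By Step 2 and reflection, every limit point of $u_{z'}^{q,q'}(0)$ dominates both $q$ and $q'$. The compact convex set $\{b\in\cQ_0:b\ge q,\ b\ge q'\}$ is thus nonempty. It is invariant under $\Phi_{z'}$, so by Schauder's theorem it contains a fixed point $b$.

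The nondecreasing solution for $z'$ with boundary values $(q',b)$ dominates $u_z^{0,q}$. Their values at $0$ tend to $q'$ and $q$ respectively. Hence $q'\ge q$.
\end{proof}

For $\lambda$-admissible $z=(\tau,h)$, let $q(z)$ be the decreasing limit of the maximizers at the regular points $(\tau,h+uI)$ as $u\downarrow0$. By continuity, $q(z)$ is a maximizer at $z$. By Lemma \ref{lemmon}, it is monotone in $z$.

\section{Mean-field limit: entropy of the record}
\label{secent}

\subsection{Factorization of the pair signal}

For the scheme of Section \ref{sechidden} define
\[
Q_N^\lambda(z)_{ac}(s)=\E\,x_s((e_a)_1)\,x_s((e_c)_1),\qquad
R_N^\lambda(z)=\frac{N-1}{4N}\sum_\alpha\int_0^T\E x_s(L^\alpha_{12})^2ds .
\]
By Lemma \ref{lembasic}, these quantities are bounded and, for fixed $\lambda$, monotone in $z$. By the same lemma, $F_N^\lambda$ satisfies \eqref{eqenv} with $(W(q),q)$ replaced by $(R_N^\lambda,Q_N^\lambda)$. We now show that $R_N^\lambda$ is close to $W(Q_N^\lambda)$ wherever the overlap does not jump.

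\begin{lemma}
\label{lemfact}
For every $\beta>0$ there is $g_0>0$ with the following property. For each $\Delta>0$ and all sufficiently large $N$, if $z=(\tau,h)$ and $z'=(\tau,h+\Delta I)$ are $\lambda$-admissible and
\[
g=\ip I{Q_N^\lambda(z')-Q_N^\lambda(z)}\le g_0,
\]
then $|R_N^\lambda(z)-W(Q_N^\lambda(z))|\le\beta$. The threshold for $N$ does not depend on $z$ or $\lambda$.
\end{lemma}

\begin{proof}
Write $Y$ for the record at $z$. Divide $[0,T]$ into intervals $J$ of length $\delta$. Let $\bar x_{j,a}$ be the average of $x_s((e_a)_j)$ over $J$.

Step 1. We represent smoothed signals as conditional expectations of classical variables. Reveal the hidden channels $\sqrt\kappa\,e_a$, $\kappa=\ep/2$, on each particle. Let $\xi_{j,a}$ be their increments over $J$, divided by $\delta\sqrt\kappa$. By Lemma \ref{lemlog}(i), all moments of $\xi_j$ are bounded for fixed $\delta$. Gaussian integration by parts gives $\E[\xi_j\mid Y]=\bar x_j$.

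Similarly, $\E[\xi_{1,a}\xi_{2,c}\mid Y]$ is obtained by inserting $(e_a)_1^\times$ and $(e_c)_2^\times$ into the evolution at two times, averaged over $J^2$. After summation against $A^\alpha_{ac}$, the terms with one left and one right multiplication vanish by \eqref{eqA}. In the remaining terms we move both insertions to a common time, using \eqref{eqCS} and \eqref{eqloc}. For $s\in J$ we get
\[
\E\big|x_s(L^\alpha_{12})-\E[\xi_1^\top A^\alpha\xi_2\mid Y]\big|^2\le C\delta .
\]

Let $\xi'$ be a copy of $\xi$ that is conditionally independent of everything else given $Y$. Put $S_J=N^{-1}\sum_j\xi_j(\xi_j')^\top$. By exchangeability,
\[
R_N^\lambda(z)=\frac\delta4\sum_{J,\alpha}\E\tr\big(A^\alpha S_J(A^\alpha)^\top S_J^\top\big)+O(\sqrt\delta)+O_\delta(1/N).
\]
Also $Q_N^\lambda(z)(s)=\E\bar x_1\bar x_1^\top+O(\sqrt\delta)$ on $J$. Fix $\delta$ so that the errors $O(\sqrt\delta)$ contribute at most $\beta/2$. In view of the moment bounds, it remains to prove that
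\begin{equation}
\label{eqS}
\E\|S_J-\E\bar x_1\bar x_1^\top\|=o(1).
\end{equation}
In this proof $o(1)$ denotes a quantity bounded by $C_\delta\sqrt g+r_N$, where $r_N\to0$ for fixed $\delta$ and $\Delta$.

Step 2. Fix a unit vector $v$, and write $\xi^v=(v\cdot\xi_j)_j$ and $\bar x^v=(v\cdot\bar x_j)_j$. Reveal a further channel $\sqrt\Delta\,e_v$ on each particle during $J$. Let $\zeta\in\mathbf R^N$ be the vector of its increments, divided by $\sqrt\delta$. Then $\E[\zeta\mid Y]=\mu$, where $\mu=\sqrt{\Delta\delta}\,\bar x^v$.

Let $\Lambda$ be the logarithm of the density of $\zeta$ given $Y$ with respect to the standard Gaussian law. It is the difference of the logarithms of the densities of two records. So $\E|\Lambda-\E\Lambda|\le C\sqrt N\log N$ by Lemma \ref{lemlog}(ii).

By Lemma \ref{lembasic}(iv), adding the whole new paths to $Y$ increases the entropy by at most
\[
\frac{N\Delta}2\int_J\E x_s((e_v)_1)^2ds+N\Delta g .
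\]
Under $\P$, the increments $\zeta$ are independent of the Brownian bridges. Relative entropy with respect to a product measure is superadditive, and with respect to a Gaussian law it is at least half the squared Cameron--Martin norm of the mean. The bridges thus account for at least $\frac{N\Delta}2\int_J\E(x_s((e_v)_1)-\bar x_1^v)^2ds$. Hence
\begin{equation}
\label{eqLam}
\E\Lambda\le\tfrac12\E|\mu|^2+N\Delta g .
\end{equation}

Step 3. For a vector $\nu$ measurable with respect to $(Y,\xi')$, put $\Theta_\nu=\Lambda-\nu\cdot\zeta+|\nu|^2/2$. Then $\E e^{-\Theta_\nu}=1$, and \eqref{eqLam} gives
\begin{equation}
\label{eqTh}
\E|\Theta_\nu|\le2+\E\Theta_\nu\le2+N\Delta g+\tfrac12\E|\nu-\mu|^2 .
\end{equation}
Let $c$ be $(Y,\xi')$-measurable with $\E|c|^2\le C_\delta N$. Apply \eqref{eqTh} to $\nu=\mu$ and to $\nu=\mu+t\sqrt{\Delta\delta}\,c$, and consider the difference of the two variables $\Theta_\nu$. This gives
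\[
\frac1N\E\Big|c\cdot\Big(\frac\zeta{\sqrt{\Delta\delta}}-\bar x^v\Big)\Big|\le\frac{2g+4/(N\Delta)}{t\delta}+C_\delta t=o(1)
\]
for $t=(g+1/(N\Delta))^{1/2}$.

The vector $\zeta/\sqrt{\Delta\delta}-\xi^v$ consists of increments of zero channels. It is centered Gaussian and independent of $(Y,\xi')$, with independent coordinates of variance $(\Delta^{-1}+\kappa^{-1})/\delta$. Therefore also
\[
N^{-1}\E|c\cdot(\xi^v-\bar x^v)|=o(1).
\]
Use this first with $c=(\xi')^w$ and then with $Y$-measurable $c$. We obtain $v^\top S_Jw=N^{-1}\bar x^v\cdot\bar x^w+o(1)$ in $L^1$.

Finally, $\Lambda=\Theta_\mu+\mu\cdot(\zeta-\mu)+|\mu|^2/2$. By the preceding estimates, $N^{-1}|\bar x^v|^2=2\Lambda/(N\Delta\delta)+o(1)$ in $L^1$. Since $\Lambda$ concentrates, $N^{-1}|\bar x^v|^2$ is within $o(1)$ of its mean. Polarization proves \eqref{eqS}.
\end{proof}

\subsection{The limit formula}

\begin{theorem}
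\label{thent}
For every model and every $T>0$,
\[
\lim_{N\to\infty}\cI_N(T)=\max\big\{\psi(h_0+\cA q)-W(q):\ q\in\cQ,\ q=Q(h_0+\cA q)\big\}.
\]
Moreover, $\E|N^{-1}\log Z-\cI_N(T)|\to0$. The same holds if the record includes a terminal measurement as in Section \ref{secgen}.
\end{theorem}

\begin{proof}
The concentration statement is Lemma \ref{lemlog}(ii). In Steps 1--3 we assume Hypothesis D. We gradually trade observation of pairs for observation of single particles, along paths on which $F_N^\lambda-\Psi^*$ is almost constant.

Step 1. Choose $K$ so that $\cA q\le KI$ for all the overlaps $q(z)$ and $Q_N^\lambda(z)$. Let $M\ge4K/\ep$ be a large integer, and put
\[
\Delta=M^{-2},\qquad\ell=M^2-M-1,\qquad\lambda_i=1-(i+1)\Delta .
\]
For $0\le i\le\ell$ and $0\le m\le M$ define $z_{i,m}=((\ell-i+m)\Delta,\,h_{i,m})$ by
\[
h_{0,m}=h_0+mK\Delta I,\qquad h_{i+1,m}=h_{i,m}+\Delta v_{i,m},
\]
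\[
v_{i,m}=\tfrac12\cA\big(Q_N^{\lambda_i}(z_{i,m})+q(z_{i,m})\big).
\]
Lemmas \ref{lembasic}(ii), \ref{lemone}(i) and \ref{lemswitch} show that $\cV^{\sigma_s}+\frac\ep4\cD_I\succeq\cD_{v_{i,m}(s)}$ for large $N$. Here we use that $\cD_I$ is an interior point of the cone. By induction, $z_{i,m}$ and $z_{i+1,m}$ are $\lambda_i$-admissible. Since both overlaps are monotone, induction also gives
\begin{equation}
\label{eqorder}
h_{i,m+1}\ge h_{i,m}+K\Delta I .
\end{equation}

Step 2. Fix $i<\ell$. For $1\le m\le M-1$ let $g_m$ be the increment, from $z_{i,m-1}$ to $z_{i,m+1}$, of the bounded monotone function
\[
z\mapsto R_N^{\lambda_i}(z)+\ip I{Q_N^{\lambda_i}(z)}+W(q(z))+\ip I{q(z)} .
\]
Then $\sum_mg_m\le C$.

Write $z_{i,m}=(\tau,h)$, and let $R,Q,q,v$ be the values at this point. By \eqref{eqorder}, the points $(\tau,h)$, $(\tau-\Delta,h)$ and $z_{i+1,m}=(\tau-\Delta,h+\Delta v)$ all lie between $z_{i,m-1}$ and $z_{i,m+1}$. Applying \eqref{eqenv} and its analogue for $F_N^{\lambda_i}$ to these three points, we get
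\begin{align*}
F_N^{\lambda_i}(z_{i,m})-F_N^{\lambda_i}(z_{i+1,m})&=\Delta\big(R-\ip vQ+O(g_m)\big),\\
\Psi^*(z_{i,m})-\Psi^*(z_{i+1,m})&=\Delta\big(W(q)-\ip vq+O(g_m)\big).
\end{align*}
By the choice of $v$, we have $\ip v{Q-q}=W(Q)-W(q)$. Lemma \ref{lemfact}, with $K\Delta$ in place of $\Delta$, gives $|R-W(Q)|\le\beta+Cg_m/g_0$ for large $N$. So $D_i=F_N^{\lambda_i}-\Psi^*$ satisfies
\begin{equation}
\label{eqD}
\frac1{M-1}\sum_{m=1}^{M-1}|D_i(z_{i,m})-D_i(z_{i+1,m})|\le\Delta\Big(\beta+\frac{C_\beta}M\Big).
\end{equation}

Step 3. By Lemma \ref{lemswitch}, $D_i(z_{i+1,m})-D_{i+1}(z_{i+1,m})\to0$ as $N\to\infty$. The same lemma and \eqref{eqenv} give
\[
D_0(z_{0,m})=\cI_N(T)-\Psi^*(1,h_0)+O(1/M)+o(1).
\]
They also give $D_\ell(z_{\ell,m})=O(1/M)+o(1)$, because $F^0_N(0,h)=\psi(h)=\Psi^*(0,h)$. Summing \eqref{eqD} over $i$ yields
\[
\limsup_{N\to\infty}|\cI_N(T)-\Psi^*(1,h_0)|\le\beta+C_\beta/M .
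\]
Let $M\to\infty$ and then $\beta\to0$. This proves the theorem under Hypothesis D.

Step 4. For a general model, add the hidden term $\ep e^{Bs}\cD_I$ to $\cL$, and mark the resulting objects with $\ep$. By Gronwall's lemma, $\|\sigma^\ep_s-\sigma_s\|\le C\ep e^{Bs}/(B-C)$ for large $B$. Fix $B$ so large that $\cM^\ep_s\succeq\cM_s$. Then feasible detectors remain feasible.

By \eqref{eqDuh} and Lemma \ref{lemLip}, $\dist(\Q,\Q^\ep)\le C\ep N$, with $C$ independent of $\ep\le1$. Lemma \ref{lemlog}(iii) then shows that $\limsup_N|\cI_N-\cI_N^\ep|\to0$ as $\ep\to0$. It remains to prove that $\Psi^{*,\ep}(1,h_0)\to\Psi^*(1,h_0)$.

Limit points of maximizers are fixed points, so the upper limit is at most $\Psi^*(1,h_0)$. For the lower limit, fix $\tau<1$. Let $q$ be a maximizer at $(\tau,h_0)$, and put $q^\ep=Q^\ep(h_0+\tau\cA q)$. With the detector $h_0+\tau\cA q$, the variables $\sqrt Z\,x_s(e_a)$ for the two generators differ by $O(\ep)$ in $L^2(\P)$. Their Gram matrices are $q$ and $q^\ep$. Therefore
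\[
q\le(1+\sqrt\ep)\,q^\ep+C\ep^{3/2}I .
\]
It follows that $\Phi_z^\ep(q^\ep)\ge q^\ep$ at $z=((1+\sqrt\ep)\tau,\,h_0+C'\ep^{3/2}I)$, which belongs to $\cZ^\ep$ for small $\ep$. Lemma \ref{lemiter} gives
\[
\Psi^{*,\ep}(1,h_0)\ge\Psi_z^\ep(q^\ep)-C\ep^{3/2}\longrightarrow\Psi^*(\tau,h_0).
\]
Letting $\tau\uparrow1$ and using \eqref{eqenv} completes the proof.
\end{proof}

\section{Mean-field limit: normalized states}
\label{secstate}

\subsection{Convergence of the conditional states}

{\it Hypothesis R.} Hypothesis D holds, $h_0$ is positive definite, and the maximizer $q$ in \eqref{eqmain} is unique.

The first two conditions can be achieved by an arbitrarily small change of any model: add $2\ep\cD_I$ to $\cL$ and $\ep I$ to $h_0$. By Section \ref{secSC}, the third then holds for $h_0+uI$ for all small $u$ outside a countable set.

Let $\rho_j^N$ and $\rho^N_{1\dots k}$ denote the marginals of the conditional state $\rho^N$ at time $T$.

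\begin{theorem}
\label{thstate}
Under Hypothesis R, for every $k$,
\[
\E\big\|\rho^N_{1\dots k}-\rho_1^N\otimes\dots\otimes\rho^N_k\big\|_1\to0,
\]
and $(\rho_1^N,\dots,\rho_k^N)$ converges in law to $k$ independent copies of the solution $\rho_T$ of \eqref{eqlim}.
\end{theorem}

\begin{proof}
We measure a small random fraction of the particles, as in the pinning method \cite{Mon}. Fix a POVM $(E_o)$ with invertible effects and $\theta\in(0,1)$. At time $T$ apply it to each particle with probability $\theta$. This is the terminal measurement with effects $\theta E_o$ and $(1-\theta)\one$. We mark the corresponding objects with $\theta$. Let $\rho_1^{N,\theta}$ be the state of particle $1$ given $Y$ and the outcomes for all other particles. Define the convex function
\[
\varphi(\rho)=\sum_o\tr(E_o\rho)\log\frac{\tr(E_o\rho)}{p(o)},
\]
and put $\Lambda=\log(Z^\theta/Z)$. Superadditivity and the chain rule for relative entropy give
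\begin{equation}
\label{eqpin}
\E[\Lambda\mid Y]\ge\theta\sum_j\varphi(\rho_j^N),\qquad\E\Lambda\le\theta N\,\E\varphi(\rho_1^{N,\theta})\le C\theta N .
\end{equation}

Step 1. We show that
\begin{equation}
\label{eqstab}
\lim_{\theta\to0}\limsup_{N\to\infty}\E\|\rho_1^{N,\theta}-\rho_1^N\|^2=0 .
\end{equation}
Let $Q_N\le Q_N^\theta$ be the overlaps without and with the terminal measurement. Write $\omega(u)=\Psi^*(1,h_0+uI)$. Apply Lemma \ref{lembasic}(iv) and Theorem \ref{thent} to the detectors $h_0$ and $h_0\pm uI$, and use the last bound in \eqref{eqpin}. For small $u>0$ this gives
\[
\limsup_{N\to\infty}\ip I{Q_N^\theta-Q_N}\le\frac{\omega(u)-2\omega(0)+\omega(-u)+C\theta}u .
\]
By uniqueness, the maximizers at $h_0\pm uI$ tend to $q$ as $u\to0$. So $\omega$ is differentiable at $0$ by \eqref{eqenv}, and the left side tends to zero with $\theta$. The overlaps are equicontinuous, so the same is true of $\limsup_N\tr(Q_N^\theta(T)-Q_N(T))$. By Lemma \ref{lembasic}(i), a constant multiple of this trace bounds the expectation in \eqref{eqstab}.

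Step 2. Choose $(E_o)$ so that the effects span all matrices. By Jensen's inequality, \eqref{eqstab} remains true if we keep only the outcomes of the first $k-1$ measured particles among $2,\dots,N$. By exchangeability these may be taken to be $2,\dots,k$. Thus
\[
\E\big\|\tr_{2\dots k}\big[(\one\otimes E_{o_2}\otimes\dots\otimes E_{o_k})(\rho^N_{1\dots k}-\rho_1^N\otimes\rho^N_{2\dots k})\big]\big\|_1\to0
\]
for all outcomes. The first assertion follows by induction on $k$.

Step 3. For $r\in\cQ_0$ let $\varphi_r$ be the expectation of $\varphi$ at the terminal state of the one-particle filter with detector $h_0+\cA r$. At $z=(1,h_0)$ we have $\Psi^\theta(r)=\Psi(r)+\theta\varphi_r$ and $\Phi^\theta\ge\Phi$. If $q^\theta$ is a maximizer for $\theta$, Lemma \ref{lemiter} gives
\[
\theta\varphi_q\le\Psi^{*,\theta}-\Psi^*\le\theta\varphi_{q^\theta}.
\]
Every limit point of $q^\theta$ as $\theta\to0$ is a maximizer, so $q^\theta\to q$.

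By Theorem \ref{thent}, $\Lambda/N\to\Psi^{*,\theta}-\Psi^*$ in $L^1$. By \eqref{eqpin} and \eqref{eqstab}, the nonnegative variable $\E[\Lambda\mid Y]/(\theta N)-N^{-1}\sum_j\varphi(\rho_j^N)$ has mean tending to zero as $N\to\infty$ and then $\theta\to0$. We conclude that
\begin{equation}
\label{eqemp}
\frac1N\sum_j\varphi(\rho^N_j)\to\E\varphi(\rho_T)\quad\text{in probability}.
\end{equation}
Also $N^{-1}\sum_j\rho_j^N\to\sigma_T$ in probability, by the first assertion of Lemma \ref{lemswitch}.

Step 4. Take the POVM $(\one\pm X)/2$, with $X$ Hermitian and $\|X\|<1$. Up to an affine function,
\[
\varphi(\rho)=\sum_{k\ge1}\frac{(\tr\rho X)^{2k}}{2k(2k-1)} .
\]
Apply \eqref{eqemp} to a countable dense set of $X$. Every subsequential limit of the empirical measure of the $\rho_j^N$ then almost surely gives all these series the same integrals as the law of $\rho_T$ does. Scaling $X$ identifies the even moments of $\tr\rho X$. Replacing $X$ by $X+c\one$ identifies all moments. So the empirical measure converges in probability to the law of $\rho_T$. By exchangeability, this is equivalent to the second assertion.
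\end{proof}

\begin{remark}
The maximizer depends on $T$. For $s<T$, the state $\rho_s$ in \eqref{eqlim} is therefore an auxiliary object, and the limit of the filter at time $s$ is found by solving \eqref{eqSC} on $[0,s]$. We obtain no rate of convergence. Counting observations and infinite-dimensional particles are not treated here.
\end{remark}

\subsection{Short times and an explicit phase transition}

\begin{prop}
\label{propshort}
For every model there is $T_0>0$ such that \eqref{eqSC} has exactly one solution when $T\le T_0$.
\end{prop}

\begin{proof}
Let $h\le h'$ be feasible. Revealing the channels of $h'-h$ changes $Z$ and $Zx_s(e_a)$ by $O((\int_0^T\|h'-h\|\,dt)^{1/2})$ in every $L^p(\P)$. By Lemma \ref{lembasic}(i),
\begin{equation}
\label{eqLipQ}
\tr\big(Q(h')(s)-Q(h)(s)\big)=\sum_a\E\big(x'_s(e_a)-x_s(e_a)\big)^2\le C\int_0^T\|h'-h\|\,dt,
\end{equation}
with $C$ uniform for bounded $T$. If $q$ is the least solution of \eqref{eqSC} and $q'$ is any solution, then $\|q'-q\|_\infty\le CT\|q'-q\|_\infty$.
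\end{proof}

Consider now qubits in a transverse field, with all pair parities monitored. With Pauli matrices $P^y$ and $P^z$, take
\[
\rho_0=\tfrac12\one,\quad h_0=0,\quad\cL=-\tfrac{i\Omega}2[P^y,\cdot],\quad\cV=\cD[P^z\otimes P^z],\quad L=\sqrt\eta\,P^z\otimes P^z,
\]
where $\eta\in(0,1]$ is the efficiency. Let $\cI(T)=\lim_N\cI_N(T)$.

\begin{prop}
\label{propex}
If $\eta>\Omega^2/(2\Omega^2+8)$, there is $T_c\in(0,\infty)$ such that $\cI(T)=0$ for $T<T_c$ and $\cI(T)>0$ for $T>T_c$. In particular, for $\eta\ge\frac12$ the transition occurs at every field strength.
\end{prop}

\begin{proof}
Use the Pauli basis, and let $e_v=P^z$. Here $\sigma_s=\one/2$ and $\cM=\cL+\cD[P^z]$. Since $\cA Q(0)=0$, the function $Q(0)$ solves \eqref{eqSC} and has value $0$. By Proposition \ref{propshort}, $\cI(T)=0$ for small $T$. As $\cI$ is nondecreasing, it remains to find $T$ with $\cI(T)>0$.

The correlation function $c(t)=\frac12\tr(P^ze^{t\cM}P^z)$ solves
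\[
\ddot c+2\dot c+\Omega^2c=0,\qquad c(0)=1,\quad\dot c(0)=0 .
\]
Multiplying by $\dot c$ and by $c$ and integrating gives $\int_0^\infty c^2dt=\frac14+\Omega^{-2}$, which is infinite for $\Omega=0$. Let $\varkappa$ be the largest eigenvalue of the kernel $4\eta\,c(|s-r|)^2$ on $[0,T]$. As $T\to\infty$ it tends to $\eta(2+8\Omega^{-2})>1$. Fix $T$ with $\varkappa>1$, and let $\phi$ be the corresponding eigenfunction. It is positive and Lipschitz.

For small $t>0$ put $q=t\phi\,vv^\top\in\cQ_0$. Then $\cA q=\frac\eta4t\phi\,vv^\top$. With this detector, equation \eqref{eqone} has real coefficients, so $x_s(iP^z)=0$. The first-order expansion of the propagator gives
\[
x_s(P^z)=\int_0^T4c(|s-r|)\sqrt{\eta t\phi(r)/4}\;dY(r)+O(t)
\]
in every $L^p(\P)$, uniformly in $s$. Hence $q_1=Q(\cA q)$ satisfies $q_1[P^z]=\varkappa t\phi+o(t)$ and $q_1[iP^z]=0$. For small $t$ it follows that $\cA q_1\ge\cA q$ and $W(q_1-q)\ge0$. Moreover, by \eqref{eqsand},
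\[
\Psi(q)=\int_0^1\ip{\cA q}{Q(u\cA q)}\,du-W(q)=(\varkappa-1)W(q)+o(t^2)>0 .
\]
The computation \eqref{eqstep} gives $\Psi(q_1)\ge\Psi(q)$, and monotonicity gives $\Phi(q_1)\ge q_1$. Lemma \ref{lemiter} and Theorem \ref{thent} yield $\cI(T)>0$.
\end{proof}

\begin{remark}
Smoothing cannot be omitted from \eqref{eqSC}. Suppose that $x_s$ is replaced by the estimate based on the record up to time $s$, as in a McKean--Vlasov equation. In the example, \eqref{eqLipQ} with horizon $s$ and Gronwall's lemma then force $\cA q=0$ at all times. This predicts zero entropy, contrary to Proposition \ref{propex}.
\end{remark}

\begin{remark}
Theorem \ref{thstate} needs some assumption that breaks global symmetries. In the example with $\Omega=0$ and $T>T_c$, the symmetry under flipping all spins gives $\tr(\rho^N_1P^z)=0$. For every maximizer, however, $\tr(\rho_TP^z)$ is not identically zero, since otherwise $\cA q=0$ and $\cI(T)=0$.
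\end{remark}

\end{document}
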